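\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Farey fractions on horospheres without Ratner's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof determined the limit distribution of Farey fractions on expanding
horospheres in $\Gamma\bs\SL(d,\R)$ for every lattice $\Gamma$. When $\Gamma$
is incommensurable with $\SL(d,\Z)$, his proof rests on the theorems of Ratner
and Shah. We give a short proof of the full theorem whose only dynamical inputs
are the Howe--Moore theorem and the pointwise ergodic theorem.
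\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $n=d-1$, $\kappa=d(d-1)$, $G=\SL(d,\R)$ and $\Lambda=\SL(d,\Z)$.
Vectors are columns, and $e_d$ is the last standard basis vector. Put
\[
u(\xi)=\begin{pmatrix}1_n&\xi\\0&1\end{pmatrix}\quad(\xi\in\R^n),\qquad
a_t=\begin{pmatrix}e^{-t}1_n&0\\0&e^{nt}\end{pmatrix},\qquad
H=\{h\in G:he_d=e_d\}.
\]
Let $\Lambda_H=\Lambda\cap H$, and let $dh$ be the Haar measure giving
$\Lambda_H\bs H$ volume one. For $r\in\Q^n$ let $q(r)$ be the least common
denominator of its coordinates. The Farey fractions of level $Q$ are
\[
\F_Q=\{r\in\Q^n\cap[0,1)^n:q(r)\le Q\}.
\]
Let $\Gamma$ be any lattice in $G$. Put $\Delta=\Gamma\cap\Lambda$,
$X=\Gamma\bs G$ and $Y=\Lambda\bs G$, and let $\mu_X,\mu_Y$ be the invariant
probability measures.

\begin{theorem}[Marklof {\cite[Theorem 2]{M2}}]\label{main}
Let $\sigma\in\R$ and $Q=e^{n(t-\sigma)}$, and let $f:[0,1]^n\times X\to\R$ be
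bounded and continuous. As $t\to\infty$, the average
$|\F_Q|^{-1}\sum_{r\in\F_Q}f(r,\Gamma u(r)a_t)$ has the following limit.
\begin{enumerate}
\item[(A)] If $\Gamma$ is not commensurable with $\Lambda$, the limit is
$\int_X\int_{[0,1]^n}f(\xi,x)\,d\xi\,d\mu_X(x)$.
\item[(B)] If $\Gamma$ is commensurable with $\Lambda$, the limit is
\[
\kappa\int_\sigma^\infty\int_{\Lambda_H\bs H}\int_{[0,1]^n}
\frac1{[\Lambda:\Delta]}\sum_{\gamma\in\Delta\bs\Lambda}
f(\xi,\Gamma\gamma ha_s)\,d\xi\,dh\;e^{-\kappa(s-\sigma)}\,ds.
\]
\end{enumerate}
\end{theorem}

In the notation of \cite{M2}, $u=n_-$, $a_t=\Phi^t$ and $h={}^tM^{-1}$. We
index the sum by the cosets $\Delta\gamma$, on which the summand is well
defined.

\subsection*{Previous work}
Marklof proved the case $\Gamma=\Lambda$ in \cite{M1}. Li \cite{Li} made that
case effective, Tseng \cite{Ts} extended it to translated Farey sequences, and
Parkkonen and Paulin \cite{PP} gave a geometric proof of it for $d=2$.
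Heersink \cite{He} developed the case of finite covers of $Y$.

The only earlier proof of (A) that I know is the one in \cite{M2}. It first
shows that horospheres equidistribute in $X\times Y$, using Ratner's orbit
closure theorem \cite{R3} and Shah's theorem \cite[Theorem 1.4]{Sh}. The latter
rests on Ratner's measure classification \cite{R2} and on the linearization
method \cite{DM}. The proof then passes to Farey fractions by thickening them
to small balls, proving disjointness with Mahler's criterion, and removing the
resulting errors. Even the theory developed specifically for horospherical
actions on a product \cite{R1,EiM} proceeds by classifying all ergodic joinings.

\subsection*{What is new}
The statement is Marklof's. The proof here simplifies both halves of his.

\begin{enumerate}
\item Equidistribution in $X\times Y$ is proved directly
(\S\S\ref{lemmas}--\ref{jointproof}). We classify no measures, joinings or
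orbit closures, and we need no non-divergence theorem. The new step is the
Cauchy--Schwarz estimate \eqref{key}. Incommensurability is used exactly once:
$L^2(\Delta\bs G)$ contains no nonzero constant.
\item The passage to Farey fractions is one exact identity, \eqref{identity},
common to (A) and (B). It needs no disjointness, and no thickening parameter is
sent to zero. A reader willing to quote Ratner and Shah, as in \cite{M2}, needs
only \S\ref{farey}.
\end{enumerate}

Several ideas are borrowed, and are proved here in the form needed. Viewing
Farey fractions as visits to a transversal is due to Marklof \cite{M1}.
Lemma~\ref{shear} is the opening shearing step of Ratner's work on joinings
\cite{R1}, run without ergodicity as in \cite{MT}. Lemma~\ref{sep} is an
elementary instance of the polynomial avoidance argument of Dani and Margulis
\cite{DM}. The idea that repulsion from the diagonal forces conditional measures
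to spread out comes from the work of Benoist and Quint on random walks
\cite{BQ}. The last step of \S\ref{jointproof} is Margulis's thickening
argument; see \cite{EMc}.

\subsection*{Results used}
Besides basic measure theory we use three classical facts.

\emph{The Howe--Moore theorem} \cite{HM}. The matrix coefficients of a unitary
representation of $G$ without nonzero invariant vectors vanish at infinity.
In particular, on the quotient of $G$ by any lattice, $a_t$ is mixing and each
$u(\xi)$ with $\xi\ne0$ is ergodic.

\emph{The ergodic theorem} \cite[Chapter 6]{Kr}. For a probability preserving
action of $\R^n$, the averages of a bounded function over $[0,R]^n$ converge
almost everywhere to its conditional expectation on the invariant sets.

\emph{Siegel's formula} \cite{Si}. Let $dg$ be the Haar measure giving $Y$
volume one. Identify $H\bs G$ with $\R^d\setminus\{0\}$ by
$Hg\mapsto g^{-1}e_d$. Then the quotient of $dg$ by $dh$ is $\zeta(d)^{-1}$
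times Lebesgue measure.

We also use the count $|\F_Q|\sim Q^d/(d\,\zeta(d))$, which follows from
M\"obius inversion.

\subsection*{Notation}
Put $U=u(\R^n)$ and $P=\{ha_s:h\in H,\ s\in\R\}$. The group $P$ is block lower
triangular. Let $\|\cdot\|$ be the largest absolute value of a matrix entry,
and $B_\delta=\{g\in G:\|g-I\|<\delta\}$. The group $G$ acts diagonally on
$X\times Y$ on the right, and $\rho g$ is the translate of a measure $\rho$.
We use constantly that
\begin{equation}\label{conj}
a_{-t}\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}a_t
=\begin{pmatrix}M_{11}&e^{dt}M_{12}\\e^{-dt}M_{21}&M_{22}\end{pmatrix}.
\end{equation}

\section{From horospheres to Farey fractions}\label{farey}

Define a $\Lambda$-invariant probability measure $\nu$ on $X$: in case (A) it
is $\mu_X$, and in case (B) it is uniform on the finite set
$\{\Gamma\gamma:\gamma\in\Delta\bs\Lambda\}$. Define $m$ on $X\times Y$ by
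\[
\int F\,dm=\int_Y\int_XF(xg,\Lambda g)\,d\nu(x)\,dg.
\]
In case (A), $m=\mu_X\times\mu_Y$. In case (B), $m$ is the image of the
invariant probability measure on $\Delta\bs G$. The next statement is proved in
\S\S\ref{lemmas}--\ref{jointproof}.

\begin{theorem}\label{joint}
For every $F\in C_c(\R^n\times X\times Y)$,
\[
\lim_{t\to\infty}\int_{\R^n}F(\xi,\Gamma u(\xi)a_t,\Lambda u(\xi)a_t)\,d\xi
=\int_{\R^n}\int F(\xi,\cdot)\,dm\,d\xi.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $g=ha_su(\eta)$ we have $g^{-1}e_d=e^{-ns}\binom{-\eta}{1}$. So $PU$ is the
open set on which the last coordinate of $g^{-1}e_d$ is positive, and
$(p,\eta)\mapsto pu(\eta)$ gives coordinates on it. By Siegel's formula,
\[
dg=dp\,d\eta,\qquad\text{where}\quad
dp=\frac{n}{\zeta(d)}\,e^{-\kappa s}\,dh\,ds\quad(p=ha_s).
\]
The cosets in $\Lambda_H\bs\Lambda$ correspond to primitive integer vectors.
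Those contained in $PU$ are therefore the $\Lambda_H\gamma_r$, $r\in\Q^n$, where
$\gamma_r^{-1}e_d=q(r)\binom r1$. Put $p_{r,t}=\gamma_ru(r)a_t$. Since
$p_{r,t}^{-1}e_d=q(r)e^{-nt}e_d$, we have
\begin{equation}\label{coords}
p_{r,t}\in Ha_s\ \text{ with }\ q(r)=e^{n(t-s)},\qquad
\gamma_ru(\xi)a_t=p_{r,t}\,u\bigl(e^{dt}(\xi-r)\bigr).
\end{equation}

Let $S=\Lambda_H\bs P$ and $f\in C_c(\R^n\times X\times S)$. Fix any
$\psi\in C_c(\R^n)$ with integral one. Define
$f_1\in C_c(\R^n\times X\times\Lambda_H\bs G)$, vanishing off $PU$, and
$F\in C_c(\R^n\times X\times Y)$ by
\[
f_1(\xi,xu(\eta),pu(\eta))=f(\xi,x,p)\,\psi(\eta),\qquad
F(\xi,x,\Lambda g)=\sum_{\gamma\in\Lambda_H\bs\Lambda}f_1(\xi,x,\gamma g).
\]
The set $PU$ is right invariant under $u(\xi)a_t$, so at $g=u(\xi)a_t$ only the
$\gamma_r$ contribute. Using \eqref{coords} and substituting
$\xi=r+e^{-dt}\eta$, we get
\begin{equation}\label{identity}
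\int F(\xi,\Gamma u(\xi)a_t,\Lambda u(\xi)a_t)\,d\xi
=e^{-\kappa t}\sum_{r\in\Q^n}\int
f(r+e^{-dt}\eta,\Gamma u(r)a_t,p_{r,t})\,\psi(\eta)\,d\eta.
\end{equation}
Nonzero terms have $r=O(1)$ and $q(r)=O(e^{nt})$, so there are
$O(e^{\kappa t})$ of them. By uniform continuity, deleting $e^{-dt}\eta$
changes the right side by $o(1)$. On the left apply Theorem~\ref{joint}.
Since $\nu$ is $\Lambda$-invariant, unfolding gives
$\int F(\xi,\cdot)\,dm=\int_{\Lambda_H\bs G}\int_Xf_1(\xi,xg,g)\,d\nu(x)\,dg$.
Hence
\begin{equation}\label{vague}
e^{-\kappa t}\sum_{r\in\Q^n}f(r,\Gamma u(r)a_t,p_{r,t})\longrightarrow
\int_{\R^n}\int_S\int_Xf(\xi,xp,p)\,d\nu(x)\,dp\,d\xi.
\end{equation}

This is vague convergence of measures on $\R^n\times X\times S$. It persists
after restriction to $\{\xi\in[0,1)^n,\ s\ge\sigma\}$, whose boundary is null
for the limit. By \eqref{coords}, the restricted sum runs exactly over $\F_Q$.
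Its total mass $e^{-\kappa t}|\F_Q|$ tends to
$e^{-\kappa\sigma}/(d\,\zeta(d))$, which is the mass of the restricted limit.
So the restricted measures converge on all bounded continuous functions.
Dividing by the masses,
\[
\frac1{|\F_Q|}\sum_{r\in\F_Q}f(r,\Gamma u(r)a_t,p_{r,t})\longrightarrow
\kappa\int_\sigma^\infty\!\int_{\Lambda_H\bs H}\int_X\int_{[0,1]^n}
f(\xi,xha_s,ha_s)\,d\xi\,d\nu(x)\,dh\;e^{-\kappa(s-\sigma)}ds
\]
for every bounded continuous $f$ on $[0,1]^n\times X\times S$. Taking $f$
independent of the last variable gives both (A) and (B).
\end{proof}

Since $\Lambda p_{r,t}=\Lambda u(r)a_t$, the last display also contains the
joint version \cite[Theorem 5]{M2}.

\section{Shearing and separation}\label{lemmas}

From now on $\Lambda$ may be any lattice in $G$, with $dg$ still giving $Y$
volume one. Both arguments in this section use the following fact. Cubes have
sides parallel to the axes, and $|\cdot|$ is Lebesgue measure.

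\begin{lemma}\label{poly}
For each $\eps>0$ there is $c(\eps)\in(0,1)$ such that, for every cube
$D\subset\R^n$ and every $d\times d$ matrix $T$ of polynomials of degree at
most two,
\[
\bigl|\{\xi\in D:\|T(\xi)\|<c(\eps)\sup\nolimits_D\|T\|\}\bigr|\le\eps|D|.
\]
\end{lemma}

\begin{proof}
Rescale so that $D=[0,1]^n$ and $\sup_D\|T\|=1$. These $T$ form a compact set.
Counterexamples with $c\to0$ would accumulate at a nonzero polynomial vanishing
on a set of measure at least $\eps$.
\end{proof}

A \emph{joining} is a $U$-invariant probability measure on $X\times Y$ with
marginals $\mu_X$ and $\mu_Y$. Put $V=u([-1,1]^n)$.

\begin{lemma}[Shearing]\label{shear}
If $\rho\ne\mu_X\times\mu_Y$ is a joining, there is a compact set $L$ with
$\rho(L)>0$ such that $(x,y),(x',y)\in L$ implies $x'\in xV$.
\end{lemma}

\begin{proof}
Let $\rho_z$ be the weak limit of
$R^{-n}\int_{[0,R]^n}\delta_{zu(\xi)}\,d\xi$ as $R\to\infty$, when it exists.
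Then $\rho_{zu}=\rho_z$ for $u\in U$. By the ergodic theorem and the ergodicity
of $U$ on $X$ and $Y$, $\rho_z$ exists and is a joining for $\rho$-almost every
$z$, and $\rho=\int\rho_z\,d\rho(z)$. So the invariant set $\Omega$ on which
$\rho_z$ is a joining other than $\mu_X\times\mu_Y$ has positive measure.
We have
\begin{equation}\label{moves}
\rho_{w(v,I)}=\rho_w(v,I)\ne\rho_w\qquad(w\in\Omega,\ v\in U\setminus\{I\}).
\end{equation}
The equality holds because $U$ is abelian. If $\rho_w$ were $(v,I)$-invariant,
then for each Borel set $B\subset Y$ the measure $\rho_w(\,\cdot\times B)\le\mu_X$
would be $v$-invariant. As $v$ is ergodic, it would equal $\mu_Y(B)\mu_X$,
contrary to $w\in\Omega$.

By Lusin's theorem, $z\mapsto\rho_z$ is continuous on a compact set
$K\subset\Omega$ with $\rho(K)>\frac34\rho(\Omega)$. The limiting frequency of
visits to $K$ vanishes off $\Omega$ and has integral $\rho(K)$. It therefore
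exceeds $\frac34$ on an invariant set of positive measure, and that set meets
$K$ in positive measure. So there are $R_0$ and a compact $L\subset K$ with
$\rho(L)>0$ such that
\begin{equation}\label{visits}
|\{\xi\in[0,R]^n:zu(\xi)\in K\}|>\tfrac34R^n\qquad(z\in L,\ R\ge R_0).
\end{equation}

We claim that if $(x,y),(xg,y)\in L$ and $g$ is close enough to $I$, then
$g\in U$. The lemma follows on intersecting $L$ with $W\times Y$ for a suitable
small closed ball $W\subset X$.

Suppose instead that $z_k$ and $z_k'=z_k(g_k,I)$ lie in $L$, where $g_k\to I$,
$\|g_k-I\|<1$ and $g_k\notin U$. Then
\[
z_k'u(\xi)=z_ku(\xi)\,(g_k(\xi),I),\qquad g_k(\xi)=u(-\xi)g_ku(\xi).
\]
Block multiplication shows that the centralizer of $U$ in $G$ lies in $\pm U$.
So $g_k(\cdot)$ is a nonconstant polynomial of degree at most two, and there is
$R_k$ with $\sup_{[0,R_k]^n}\|g_k(\xi)-I\|=1$. Since $g_k\to I$, we have
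$R_k\to\infty$. By \eqref{visits} and Lemma~\ref{poly}, for large $k$ some
$\xi_k\in[0,R_k]^n$ satisfies
\[
z_ku(\xi_k)\in K,\qquad z_k'u(\xi_k)\in K,\qquad
c(\tfrac12)\le\|g_k(\xi_k)-I\|\le1.
\]
Along a subsequence, $z_k$ and $z_k'$ have a common limit, $z_ku(\xi_k)\to w\in K$,
and $g_k(\xi_k)\to v$. Continuity on $K$ gives
\[
\rho_w=\lim\rho_{z_k}=\lim\rho_{z_k'}=\rho_{w(v,I)}.
\]
The polynomials $g_k(R_k\,\cdot)$ have bounded coefficients, so
$g_k(\xi_k+\xi)-g_k(\xi_k)\to0$ for each fixed $\xi$. That is,
$u(-\xi)vu(\xi)=v$. Since $0<\|v-I\|\le1$, we get $v\in U\setminus\{I\}$,
contradicting \eqref{moves}.
\end{proof}

\begin{lemma}[Separation]\label{sep}
If $\gamma\in G$, $\gamma\notin\Gamma$, and $C\subset G$ is compact, then
\[
\lim_{\delta\to0}\ \sup_{t\ge0}\
\vol\{g\in C:\Gamma\gamma ga_t\in\Gamma ga_tB_\delta\}=0.
\]
\end{lemma}

\begin{proof}
Let $J=[0,1)^n$ and $t\ge0$. For a matrix $M$ put
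$T_M(\xi)=a_{-t}u(-\xi)Mu(\xi)a_t$. There is $c_0>0$, depending only on $d$,
with
\begin{equation}\label{norm}
\sup\nolimits_J\|T_M\|\ge c_0\|M\|.
\end{equation}
Indeed, by \eqref{conj} the left side is at least the seminorm of $M$ obtained
by setting $t=0$ and ignoring the lower left block of $T_M$. This seminorm is a
norm: if it vanishes, then $\xi=0$ shows that only $M_{21}$ can be nonzero, and
the lower right entry $M_{21}\xi$ then shows that $M_{21}=0$.

Fix $\eps>0$. The map $C\to X$ has bounded multiplicity and $a_t$ preserves
$\mu_X$. So there is a compact $K\subset X$ with
$\vol\{g\in C:\Gamma ga_t\notin K\}\le\eps$ for all $t$. For $g$ in the compact
set $C'=Cu(-\overline J)$, put
\[
x(\xi)=\Gamma gu(\xi)a_t,\qquad x'(\xi)=\Gamma\gamma gu(\xi)a_t,\qquad
E=\{\xi\in J:x(\xi)\in K,\ x'(\xi)\in x(\xi)B_\delta\}.
\]
We will find $\delta$, independent of $g$ and $t$, with $|E|\le2^n\eps$. By
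Fubini's theorem and right invariance of $dg$, the volume in the lemma is then
at most $\eps+2^n\eps\vol(C')$.

The solutions $b\in G$ of $x'(\xi)=x(\xi)b$ are exactly the $I+T_M(\xi)$ with
$M\in\mathcal M=g^{-1}(\Gamma\gamma-I)g$. Since $I$ is not in the closed set
$\Gamma\gamma$, these $M$ are bounded away from zero, uniformly for $g\in C'$.
By \eqref{norm} we can choose $\beta>0$, independent of $g$ and $t$, such that
$\sup_J\|T_M\|\ge\beta$ for all $M\in\mathcal M$. Decrease $\beta$ so that
$b\mapsto xb$ is injective on $B_\beta$ for all $x\in K$. Set
$\delta=c(\eps)\beta$.

Call a half-open dyadic cube $D\subset J$ \emph{close} if
$\sup_D\|T_M\|<\beta$ for some $M\in\mathcal M$. The maximal close cubes are
disjoint, they cover $E$ by continuity, and $J$ is not close. Let $D$ be a
maximal close cube, with witness $M$ and parent $D^*$. Then
$\sup_{D^*}\|T_M\|\ge\beta$. For $\xi\in E\cap D$, injectivity shows that
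$I+T_M(\xi)$ is the only solution $b$ in $B_\beta$, so $\|T_M(\xi)\|<\delta$.
Lemma~\ref{poly} gives $|E\cap D|\le\eps|D^*|=2^n\eps|D|$. Now sum over $D$.
\end{proof}

\section{Proof of Theorem \ref{joint}}\label{jointproof}

Let $\phi\in C_c(G)$ be nonnegative with integral one. Let $\rho_t^\phi$ be the
image of $\phi(g)\,dg$ under $g\mapsto(\Gamma ga_t,\Lambda ga_t)$. We first show
that
\begin{equation}\label{smooth}
\rho_t^\phi\to m\quad\text{weakly as }t\to\infty.
\end{equation}
For commensurable lattices this is mixing on $\Delta\bs G$. In Steps 1--3 assume
that they are incommensurable, so that $\Delta\bs G$ has infinite volume.

\subsection*{Step 1: limits are joinings}
By mixing, the marginals of $\rho_t^\phi$ tend to $\mu_X$ and $\mu_Y$. So no
mass escapes, and it suffices to show that every weak limit
$\rho=\lim\rho_{t_k}^\phi$, $t_k\to\infty$, is $\mu_X\times\mu_Y$. With
$\phi^b(g)=\phi(gb^{-1})$ we have
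\begin{equation}\label{translate}
\rho_t^{\phi^b}=\rho_t^\phi\cdot(a_{-t}ba_t)\qquad(b\in G).
\end{equation}
Take $b=a_tua_{-t}$ with $u\in U$ fixed. Then $b\to I$, so
$\|\phi^b-\phi\|_1\to0$, and hence $\rho u=\rho$. Thus $\rho$ is a joining.

\subsection*{Step 2: spreading out $\phi$}
Fix $b={}^tu(\xi)$ with $\xi\neq0$. For each $j$ we have
$a_{-t}b^ja_t\to I$. By \eqref{translate}, replacing $\phi$ with
\[
\phi_N=\frac1N\sum_{j=1}^N\phi^{b^j}
\]
does not change the limit $\rho$. Write
$\overline\phi(\Delta g)=\sum_{\gamma\in\Delta}\phi(\gamma g)$. Since
$\Delta\bs G$ has infinite volume, $L^2(\Delta\bs G)$ has no nonzero invariant
vector. Expanding the square and applying Howe--Moore gives
$\|\overline{\phi_N}\|_2^2\to0$. So we may make
\[
\|\overline\phi\|_2^2=\sum_{\gamma\in\Delta}\int_G\phi(g)\phi(\gamma g)\,dg
\]
as small as we wish while keeping $\rho$ fixed.

\subsection*{Step 3: Cauchy--Schwarz}
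Suppose that $\rho\ne\mu_X\times\mu_Y$. Take $L$ from Lemma~\ref{shear}, and
use Step 2 to arrange that $\|\overline\phi\|_2<\rho(L)$.

Given $\delta>0$, choose $s$ so large that the open set $a_{-s}B_\delta a_s$
contains $V$. Then $L$ has an open neighbourhood $O$ such that
\begin{equation}\label{thin}
(x,y),(x',y)\in O\ \Longrightarrow\ x'\in x\,a_{-s}B_\delta a_s.
\end{equation}
Otherwise, by compactness, pairs violating this open condition would accumulate
at a violating pair in $L$.

Put $\theta(g)=\phi(g)\mathbf 1_O(\Gamma ga_t,\Lambda ga_t)$. By
Cauchy--Schwarz on $Y$ and unfolding,
\[
\rho_t^\phi(O)^2=\Bigl(\int_Y\sum_{\gamma\in\Lambda}\theta(\gamma g)\,dg\Bigr)^2
\le\sum_{\gamma\in\Lambda}\int_G\theta(g)\theta(\gamma g)\,dg.
\]
The terms with $\gamma\in\Delta$ contribute at most $\|\overline\phi\|_2^2$.
In the other terms, $g$ and $\gamma g$ give the same point of $Y$, so
\eqref{thin} applies wherever the integrand is nonzero. With $C=\supp\phi$ we
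obtain
\begin{equation}\label{key}
\rho_t^\phi(O)^2\le\|\overline\phi\|_2^2+\|\phi\|_\infty^2
\sum_{\substack{\gamma\in\Lambda\cap CC^{-1}\\ \gamma\notin\Gamma}}
\vol\{g\in C:\Gamma\gamma ga_{t-s}\in\Gamma ga_{t-s}B_\delta\}.
\end{equation}
The index set is finite and depends only on $\phi$. By Lemma~\ref{sep}, for all
$t\ge s$ the second term is at most some $\eps(\delta)$, independent of $s$ and
$t$, which tends to zero with $\delta$. Since $O$ is open,
\[
\rho(L)^2\le\liminf_{k\to\infty}\rho_{t_k}^\phi(O)^2
\le\|\overline\phi\|_2^2+\eps(\delta).
\]
Letting $\delta\to0$ contradicts $\|\overline\phi\|_2<\rho(L)$. This proves
\eqref{smooth}.

\subsection*{Step 4: from $G$ to $U$}
This step applies in both cases. On the open set $UP$, Haar measure is the
product of $d\xi$ and a right Haar measure on $P$. Apply \eqref{smooth} to
$\phi(u(\xi)p)=\psi(\xi)\omega(p)$, where $\psi$ and $\omega$ are compactly
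supported continuous probability densities and $\supp\omega\subset B_\delta$.
By \eqref{conj},
\[
u(\xi)pa_t\in u(\xi)a_tB_\delta\qquad(p\in P\cap B_\delta,\ t\ge0).
\]
Every $F_0\in C_c(X\times Y)$ is uniformly continuous. Letting $t\to\infty$ and
then $\delta\to0$ therefore gives
\[
\int\psi(\xi)F_0(\Gamma u(\xi)a_t,\Lambda u(\xi)a_t)\,d\xi\longrightarrow
\int F_0\,dm.
\]
Every $F\in C_c(\R^n\times X\times Y)$ is a uniform limit of linear combinations
of such products $\psi F_0$, supported in a fixed compact set. This proves
Theorem~\ref{joint}, and with it Theorem~\ref{main}. \qed

\end{document}
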